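# Extremal Locally Conformally Kähler Metrics and Stability of Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact locally conformally Kähler manifold with holomorphic Lee field, a twisted Chern scalar curvature is known to be a momentum map. We determine when this map has a zero and, more generally, when an extremal metric exists. If the Lee class is non-zero, every extremal metric is conformal to a Vaisman metric. The manifold is the quotient of a Kähler cone by a single automorphism, and an extremal metric exists if and only if this automorphism is semisimple and the cone admits an extremal Sasaki metric. The metric is unique up to automorphisms once the Lee field and the Lee class are fixed. We deduce Yau–Tian–Donaldson correspondences and find all solutions on linear Hopf manifolds with radial Lee field.

## 1 Introduction

The Kempf–Ness theorem [KN79] decides by an algebraic condition which complex orbits contain a zero of the momentum map, and shows that this zero is essentially unique. Fujiki [Fuj92] and Donaldson [Don97] recognized the scalar curvature of a Kähler metric as a momentum map. The two predictions of this picture have since become theorems. Constant scalar curvature Kähler metrics are unique up to automorphisms [BB17], and their existence is equivalent to a strengthened form of K-stability [BJ25, DZ25].

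Angella, Calamai, Pediconi, and Spotti [ACPS25] extended the momentum map to locally conformally Kähler (LCK for short) geometry. Let $g$ be an LCK metric with Lee form $\theta$ on a compact manifold of complex dimension $n$. Their symmetry assumption amounts to the holomorphy of the Lee field $\theta^\sharp$, and their momentum map is
$$s(g)=\operatorname{scal}^{\mathrm{Ch}}(g)+n\,d^*\theta .$$
They derived an obstruction of Futaki type to the constancy of $s$. Angella [Ang26, Remark 4.5] poses the problem of finding the corresponding notion of stability, in the spirit of the Yau–Tian–Donaldson conjecture. To our knowledge, no existence criterion or uniqueness theorem was available when $\theta$ is not exact.

The Kähler methods do not apply directly, because the equation is of fourth order and the relevant Kähler metric lives on a non-compact, incomplete covering. Nor is the problem Sasakian from the outset. A Vaisman metric, that is, one with parallel Lee form, is covered by a Kähler cone, but a metric with holomorphic Lee field need not be conformal to a Vaisman metric.

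In this paper, we solve the problem for every non-zero Lee class. We first prove a rigidity theorem: a metric with constant $s$, and more generally every extremal metric, is conformal to a Vaisman metric, see Theorem 2.4. The reason is that multiplying the Kähler potential on the covering by a constant does not change $g$, although it is a direction in the complex orbit. The Kempf–Ness Hessian formula forces this direction to come from a holomorphic vector field, which turns the discrete homotheties of the covering into a continuous family.

We then write the manifold as $Y/\langle\gamma\rangle$, where $Y$ is a Kähler cone whose Reeb field is determined by the Lee field and $\gamma$ is an automorphism of $Y$. Our main result, Theorem 3.5, states that *an extremal metric exists if and only if $\gamma$ is semisimple and $Y$ admits an extremal Sasaki metric, and that it is unique up to automorphisms.* The same holds for constant $s$. In particular, existence does not depend on the Lee class. The condition on $\gamma$ has no Kähler counterpart, and its failure is of strictly semistable type, see Proposition 3.6.

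Table 1 lists the resulting criteria, which are discussed in Section 4.

| Cone $Y$ | A metric with constant $s$ exists exactly when | Input on the cone |
|---|---|---|
| Over a polarized manifold $(Q,L)$ | $\gamma$ is semisimple and $(Q,L)$ is $\widehat K$-polystable | [BJ25] |
| Fano cone | $\gamma$ is semisimple and $Y$ is K-stable | [CS19] |
| Arbitrary | $\gamma$ is semisimple and the Sasaki K-energy is reduced proper | [He18] |
| $\mathbb C^n\setminus\{0\}$, radial Lee field | $\gamma$ is diagonalizable | Flat metric |

*Table 1: Consequences of Theorem 3.5.*

Metrics with holomorphic Lee field were studied by Moroianu, Moroianu, and Ornea [MMO18], who showed that they are Vaisman if the Lee field has constant norm or zero divergence. Madani, Moroianu, and Pilca [MMP21] described them on manifolds of Vaisman type. A different variational problem, raised in [OV24, Question 47.55], is treated in [CF26] on manifolds assumed to be of Vaisman type. We make no such assumption. Once rigidity is known, our passage to Sasaki geometry rests on the CR correspondence of Apostolov and Calderbank [AC21]. The existence and uniqueness theory on the cone itself is quoted from the literature, and we add nothing to it.

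## 2 Extremal LCK metrics

### 2.1 The momentum map

Throughout, $(M,J)$ is a compact connected complex manifold of dimension $n\ge2$. A real vector field is called holomorphic if it preserves $J$, and $d^cu=-du\circ J$. A Hermitian metric $g$ with fundamental form $\omega=g(J\cdot,\cdot)$ is LCK if $d\omega=\theta\wedge\omega$ with $\theta$ closed. We always assume that the Lee class $a=[\theta]\in H^1(M,\mathbb R)$ is non-zero.

On the universal covering $\widetilde M$, write $\theta=-d\log\mu$. Then $h=\mu g$ is a Kähler metric with Kähler form $\Omega=\mu\omega$. Deck transformations multiply $\mu$ by a non-trivial character $\chi\colon\pi_1(M)\to\mathbb R_{>0}$ that depends only on $a$. A tensor on $\widetilde M$ has *weight* $w$ if pull-back by deck transformations multiplies it by $\chi^w$. Tensors of weight $0$ descend to $M$, and a constant function of weight $1$ is zero.

Gradients, norms, curvatures, and $\Delta=\operatorname{div}\nabla$ refer to $h$. The volume form of $g$ is $dv=\mu^{-n}\mathrm{vol}_h$. By Stokes' theorem,
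$$\int_M\mu^n\operatorname{div}X\,dv=0\qquad\text{for every vector field $X$ of weight $-n$.}\tag{2.1}$$

Put $W=\nabla\mu$ and $V=JW$. Then $-W$ is the Lee field of $g$, and we assume that it is holomorphic. Hence $V$ preserves $h$, $\mu$, and $g$. We shall often use two identities on a Kähler manifold:
$$\iota_{J\nabla u}\Omega=-du,\qquad \iota_{JX}\,dd^cu=-d(Xu).\tag{2.2}$$
The second holds whenever $X$ is holomorphic and $(JX)u=0$, by Cartan's formula applied to $d^cu$.

**Definition 2.1.** Fix a holomorphic vector field $W$ on $M$. For $a\neq0$, let $\mathcal L_a$ be the set of LCK metrics with Lee field $-W$ and Lee class $a$. The class $a$ is *admissible* if $\mathcal L_a\neq\emptyset$. A metric in $\mathcal L_a$ is *extremal* if the twisted-Hamiltonian vector field $J\nabla(\mu s)$ of its momentum $s$ is holomorphic.

Metrics with constant $s$ are extremal. We normalize the Chern scalar curvature so that it is the Riemannian scalar curvature in the Kähler case. The Chern–Ricci forms of $g$ and $h$ differ by $\frac n2dd^c\log\mu$, so $\operatorname{scal}^{\mathrm{Ch}}(g)=\mu(\mathrm{Scal}+n\Delta\log\mu)$. Moreover, $d^*\theta=\mu^n\operatorname{div}(\mu^{-n}W)$. Therefore
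$$s=\mu\,\mathrm{Scal}+2n\Delta\mu-n(n+1)\frac{|W|^2}{\mu}.\tag{2.3}$$
Up to the factor $\mu^{n+1}$, this is the weighted scalar curvature of Lahdili [Lah19] for the weight function $\mu^{-n}$.

### 2.2 Automorphic potentials

We need a description of $\mathcal L_a$ by functions. Potentials were obtained from torus actions by Istrati [Ist19]. For metrics already known to have a potential, positivity and invariance are due to [MMP21].

**Proposition 2.2.** *For every $g\in\mathcal L_a$ there is a unique $V$-invariant function $\psi$ of weight $1$ with $dd^c\psi=\Omega$. If $\Phi_t$ is the flow of $-W$, then*
$$W\psi=\mu,\qquad\psi=\int_0^\infty\mu\circ\Phi_t\,dt>0.\tag{2.4}$$

*Proof.* Put $\mu_t=\mu\circ\Phi_t$, $\Omega_t=\Phi_t^*\Omega$, and $F_t=\int_0^t\mu_r\,dr$. All three have weight $1$. Since $L_W\Omega=dd^c\mu$, we have
$$dd^cF_t=\Omega-\Omega_t,\qquad WF_t=\mu-\mu_t.\tag{2.5}$$
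Applying (2.1) to $\mu^{-n}\nabla F_t$ gives
$$\int_M\operatorname{tr}_\Omega\Omega_t\,dv=n\int_M\frac{\mu_t}{\mu}\,dv.\tag{2.6}$$

The functions $\mu_t$ decrease to a limit $\ell$ of weight $1$ with $0\le\ell\le\mu$. So the positive forms $\Omega_t$ are bounded in $L^1_{\mathrm{loc}}$, and $F_t/t\to\ell$ in $L^1_{\mathrm{loc}}$. Dividing (2.5) by $t$ shows that $dd^c\ell=0$ and $W\ell=0$ as distributions. Thus $\ell$ is smooth after modification on a null set, and
$$\operatorname{div}(\mu^{-n-1}\ell\,\nabla\ell)=\mu^{-n-1}|\nabla\ell|^2 .$$
By (2.1), $\ell$ is constant, hence zero. Now (2.6) gives $\Omega_t\to0$, that is, $dd^cF_t\to\Omega$ in $L^1_{\mathrm{loc}}$.

The operator $Pu=\Delta(\mu u)$ on $M$ is elliptic. Write $F_t=\mu(u_t+v_t)$ with $v_t\in\ker P$ and $u_t\perp\ker P$. Since $Pu_t\to n$ in $L^1$, the Green operator shows that $u_t$ converges as a distribution to a smooth function $u$. Then $dd^c(\mu v_t)$ converges inside the finite-dimensional space $dd^c(\mu\ker P)$. Hence $\Omega=dd^c\psi$ for a smooth function $\psi$ of weight $1$.

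The closure of the flow of $V$ in the isometry group of $(M,g)$ is a torus $\mathbb T$, which preserves $J$, $\omega$, and $\theta$. Written as an equation for $\psi/\mu$, the identity $dd^c\psi=\Omega$ involves only these tensors. Averaging $\psi/\mu$ over $\mathbb T$ therefore makes $\psi$ invariant under $V$.

For any such $\psi$, (2.2) gives $d(W\psi-\mu)=0$, so $W\psi=\mu$. In particular, $W$ has no zeros, and $W\log\mu\ge\varepsilon>0$ by compactness of $M$. Thus $\mu_t\le e^{-\varepsilon t}\mu$. Since $\psi/\mu$ is bounded, $\psi\circ\Phi_t\to0$. Letting $t\to\infty$ in $\psi-\psi\circ\Phi_t=F_t$ proves (2.4) and uniqueness. ∎

Call a positive function $\psi$ a *potential* if
$$V\psi=0,\qquad W\psi>0,\qquad dd^c\psi>0 .$$
By (2.2), $W$ is then the gradient of $\mu=W\psi$ for $\Omega=dd^c\psi$. So (2.3) defines a function $s(\psi)$, and it makes sense to call $\psi$ extremal, whether or not $\psi$ has a weight. Let $\mathcal H_a$ be the convex cone of potentials of weight $1$. Proposition 2.2 gives a bijection
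$$\mathcal H_a/\mathbb R_{>0}\to\mathcal L_a,\qquad\psi\mapsto\omega_\psi=\frac{dd^c\psi}{W\psi}.\tag{2.7}$$

**Remark 2.3** (Complex orbit). In [ACPS25], the form $\omega$ is fixed and $J$ varies. The two viewpoints are related by Moser's argument, as in [Don99]. For a path $\psi_t$ in $\mathcal H_a$, the vector field $-\nabla\dot\psi_t$ descends to $M$, and its flow pulls $(dd^c\psi_t,W\psi_t)$ back to $(dd^c\psi_0,W\psi_0)$. The pulled-back complex structures move in the directions obtained from the twisted-Hamiltonian action by multiplication with $J$. Thus $\mathcal L_a$ corresponds to a single formal complex orbit.

### 2.3 Rigidity

A potential $\psi$ is called *conical* if there is a complete holomorphic vector field $Z$ with
$$Z\psi=\psi,\qquad (JZ)\psi=0 .$$
By (2.2), necessarily $Z=\nabla\psi$. Then $Z$ is a Killing field of $h/\psi$ and is also the gradient of $\log\psi$ for this metric, so it is parallel. Hence, for conical $\psi\in\mathcal H_a$, the metric $h/\psi$ is a Vaisman metric on $M$ conformal to $g$.

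**Theorem 2.4.** *Let $\psi\in\mathcal H_a$, and put $Z=\nabla\psi$ and $B=\operatorname{Hess}\psi-\frac12h$. Then*
$$2\int_M|B|^2\,dv=\int_M\frac{\psi}{\mu}\,Z(s)\,dv.\tag{2.8}$$
*If $\psi$ is extremal, then it is conical. In particular, every extremal LCK metric is conformal to a Vaisman metric.*

In the Kempf–Ness setting, the derivative of the momentum map in an imaginary direction, paired with that direction, is the squared norm of the infinitesimal action. Identity (2.8) is this formula for the variation $\dot\psi=\psi$. It can be read off from the linearization of the weighted scalar curvature in [Lah19], but a direct proof is short.

*Proof.* Since $dd^c\psi=\Omega$, the tensor $B$ is $J$-anti-invariant and $\Delta\psi=n$. In particular, $B$ is orthogonal to the $J$-invariant tensors $h$, $\mathrm{Ric}$, and $\operatorname{Hess}\mu$. The Ricci and contracted Bianchi identities give
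$$\operatorname{div}B=\mathrm{Ric}(Z,\cdot),\qquad 2\operatorname{div}\operatorname{div}B=Z(\mathrm{Scal})+\mathrm{Scal}.$$
As $\nabla\mu$ is holomorphic, $d\Delta\mu=-2\,\mathrm{Ric}(W,\cdot)$, and therefore
$$2(\operatorname{div}B)(W)=-Z(\Delta\mu).$$
We also have $Z\mu=\langle Z,W\rangle=W\psi=\mu$. Differentiating $\langle Z,W\rangle=\mu$ along $W$ yields
$$2B(W,W)=|W|^2-Z(|W|^2).$$
Combining these formulas and comparing with (2.3), we obtain
$$\begin{aligned}
2\mu^{n+1}\operatorname{div}\operatorname{div}(\mu^{-n}B)
&=2\mu\operatorname{div}\operatorname{div}B-4n(\operatorname{div}B)(W)+\frac{2n(n+1)}{\mu}B(W,W)\\
&=Z(\mu\,\mathrm{Scal})+2nZ(\Delta\mu)-n(n+1)\,Z\Bigl(\frac{|W|^2}{\mu}\Bigr)=Z(s).
\end{aligned}$$
The vector field dual to $\psi\operatorname{div}(\mu^{-n}B)-\mu^{-n}B(Z,\cdot)$ has weight $-n$. Its divergence is $\psi\operatorname{div}\operatorname{div}(\mu^{-n}B)-\mu^{-n}|B|^2$. So (2.1) gives (2.8).

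Now let $\psi$ be extremal and put $\sigma=\mu s$. The holomorphic Killing field $X=J\nabla\sigma$ satisfies $X\mu=-V\sigma=0$. It therefore preserves $\mu$ and $W$, and hence $\psi$ by (2.4). Both identities in (2.2) apply to $\iota_X\Omega$ and give $d\sigma=d\langle\nabla\sigma,\nabla\psi\rangle$. The two functions have weight $1$, so $Z\sigma=\sigma$. Since $Z\mu=\mu$, we get $Z(s)=0$, and (2.8) implies $B=0$.

Thus $\nabla Z=\frac12\mathrm{Id}$, and $Z$ is holomorphic. It is complete because it descends to $M$. Finally, $d|Z|^2=d\psi$, so $Z\psi=|Z|^2=\psi$, again by comparison of weights. ∎

### 2.4 Level sets of the potential

A *cone potential* is a potential $\rho$ with $W\rho=\rho$. It is conical with $Z=W$, and $dd^c\rho$ is a Kähler cone metric with radius $2\sqrt\rho$ and Reeb field $2V$. For a general conical potential, the fields $Z$ and $W$ are not proportional. The next lemma allows us to pass from one to the other.

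**Lemma 2.5.** *Let $u$ be a positive strictly plurisubharmonic function and $U$ a complete holomorphic vector field. Assume that $(JU)u=0$ and that $U\log u$ lies between two positive constants. Then there is a unique function $u_U$ with $Uu_U=u_U$ that equals $1$ on $N=\{u=1\}$. It is $JU$-invariant and strictly plurisubharmonic.*

*Proof.* Every orbit of $U$ crosses $N$ exactly once, and transversally. This defines $v=u_U$. The field $JU$ is tangent to $N$ and commutes with $U$, so $(JU)v=0$. By (2.2), the $U$-invariant $(1,1)$-form $dd^c\log v$ annihilates $U$ and $JU$. On $TN\cap JTN$ it is a positive multiple of $dd^cu$. Hence $dd^cv=v\,(dd^c\log v+d\log v\wedge d^c\log v)$ is positive. ∎

In particular, every $\psi\in\mathcal H_a$ determines a cone potential $\psi_W$ with the same unit level set.

Let now $\psi$ be any conical potential. We have $L_Zh=h$, $Z\mu=\mu$, and $(JZ)\mu=-V\psi=0$. So $Z$ commutes with $W$, and the functions $s$ and $f=\mu/\psi$ are basic for the foliation spanned by $Z$ and $JZ$. Put $\eta=d^c\log\psi$. Then $d\eta$ is the Kähler form of a transverse metric $h^T$, and
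$$h=\psi\,\bigl(h^T+(d\log\psi)^2+\eta^2\bigr).$$
Let $S^T$ and $\Delta^T$ be the scalar curvature and the Laplacian of $h^T$. The standard formulas for a cone read
$$\psi\,\mathrm{Scal}=S^T-n(n-1),\qquad\Delta\mu=nf+\Delta^Tf,\qquad|W|^2=\psi\,(f^2+|df|_T^2).$$
Substituting them in (2.3), we find
$$s=fS^T+2n\Delta^Tf-n(n+1)\frac{|df|_T^2}{f}.\tag{2.9}$$
This is the expression that appears in the correspondence of Apostolov and Calderbank [AC21, Theorem 1], which takes the following form here.

**Proposition 2.6.** *A conical potential is extremal if and only if $fs$ is a Killing potential of $h^T$. If $\psi\in\mathcal H_a$ is conical and $\rho=\psi_W$, then $s(\psi)=s(\rho)$ on $N=\{\psi=1\}$. Moreover, $\psi$ is extremal, or has constant $s$, if and only if the same is true of $\rho$.*

*Proof.* Let $\psi$ be any conical potential. On the CR manifold $N$, the contact form $\eta$ has Tanaka–Webster scalar curvature $S^T$. The right-hand side of (2.9) is the conformal transformation law of this curvature under the change from $\eta$ to $\alpha=\eta/f$, see [Lee86, AC21]. Since $\eta(V)=f$, the form $\alpha$ is the unique contact form with kernel $TN\cap JTN$ and $\alpha(V)=1$. Thus $s|_N$ depends only on $N$ and $V$.

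Next, put $\sigma=\mu s$ and $X=J\nabla\sigma$. From $Z\sigma=\sigma$ and $(JZ)\sigma=0$, we see that $X$ commutes with $Z$ and $JZ$ and that $X\psi=0$. So $X$ is tangent to $N$ and preserves $d^c\psi=\iota_Z\Omega$. Moreover, $d^c\psi(X)=Z\sigma=\sigma$. Hence $X|_N$ is the contact vector field with $\alpha(X)=s$, which again depends only on $N$ and $V$.

Because $X$ commutes with $Z$ and $JZ$, it is holomorphic exactly when $X|_N$ preserves the CR structure. Equivalently, its transverse projection, which is the Hamiltonian field of $\eta(X)=fs$ for $d\eta$, is holomorphic. This proves the first assertion. The others follow by applying these descriptions to $\psi$ and to $\rho$, which share $N$. ∎

For a cone potential, $f=1$ and $s=S^T$. So it is extremal precisely when the associated Sasaki metric is extremal in the sense of Boyer, Galicki, and Simanca [BGS08].

### 2.5 Change of the Lee class

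The deformations of potentials used in this subsection are standard in LCK geometry, see [OV24]. We have to check that they respect the Lee field and the momentum map.

**Lemma 2.7.** *Suppose that an admissible class exists. Then $\beta(V)=0$ for every closed $V$-invariant $1$-form $\beta$ on $M$, and the admissible classes form an open subset of $H^1(M,\mathbb R)$.*

*Proof.* Let $\psi\in\mathcal H_a$. The form $\alpha=d^c\psi/\mu$ descends to $M$ and satisfies
$$\alpha(V)=1,\qquad\iota_Vd\alpha=0,\qquad d\alpha=\omega+\theta\wedge\alpha .$$
Hence $\omega^n=n\,\alpha\wedge\theta\wedge(d\alpha)^{n-1}$. The function $\beta(V)$ is constant. The top-degree form $(\beta-\beta(V)\alpha)\wedge\theta\wedge(d\alpha)^{n-1}$ is annihilated by $\iota_V$, so it vanishes. As $n\ge2$, Stokes' theorem gives
$$\beta(V)\int_M\omega^n=n\int_M\beta\wedge\theta\wedge(d\alpha)^{n-1}=0 .$$

Represent $H^1(M,\mathbb R)$ by a finite-dimensional space of closed $\mathbb T$-invariant forms $\beta$, and write $\beta=db$ on $\widetilde M$. Then $Vb=0$. By compactness of $M$, the function $\psi e^{-b}$ lies in $\mathcal H_{a+[\beta]}$ for all small $\beta$. ∎

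Let $\mathrm{Aut}_0(M,W)$ be the identity component of the group of biholomorphisms of $M$ that preserve $W$.

**Proposition 2.8.** *Let $a$ and $a'$ be admissible. There is an $\mathrm{Aut}_0(M,W)$-equivariant bijection between the metrics with conical potential in $\mathcal L_a$ and those in $\mathcal L_{a'}$. It preserves the function $s$ and extremality.*

*Proof.* Let $\psi\in\mathcal H_a$ be conical. We use the description of harmonic $1$-forms on a compact Vaisman manifold [Kas80, Vai82]. It gives a unique decomposition $a'=ta+[\beta]$, where $t\in\mathbb R$, both $\beta$ and $\beta\circ J$ are closed, and $\beta(Z)=\beta(JZ)=0$.

The functions $\beta(V)$ and $\beta(W)$ are pluriharmonic on $M$, hence constant. So $\beta$ and $\beta\circ J$ are $V$-invariant, and Lemma 2.7 gives $\beta(V)=\beta(W)=0$. Write $\beta=db$ and put
$$\psi'=\psi^te^{-b}.$$
Any $\psi''\in\mathcal H_{a'}$ has the form $\psi'e^u$ with $u$ a function on $M$. At a critical point of $u$ we get $0<W\log\psi''=tf$. Therefore $t>0$.

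Since $dd^c\log\psi'=t\,dd^c\log\psi$ and $Z\log\psi'=t$, the function $\psi'$ is a conical element of $\mathcal H_{a'}$. Its data are
$$Z'=Z/t,\qquad f'=tf,\qquad (h')^T=t\,h^T .$$
By (2.9), $s(\psi')=s(\psi)$, and by Proposition 2.6 extremality is preserved. The construction is natural and $\mathrm{Aut}_0(M,W)$ acts trivially on cohomology, which gives equivariance. Exchanging $a$ and $a'$ gives the inverse map. ∎

## 3 Existence and uniqueness

### 3.1 Cones and monodromy

Assume that an admissible class exists. By Lemma 2.7, there is a rational one, say $a_0$. The image of its character is $c^{\mathbb Z}$ for some $c>1$. Let $Y=\widetilde M/\ker\chi$, and let $\gamma$ be the deck transformation of $Y$ with $\chi(\gamma)=c$, so that $M=Y/\langle\gamma\rangle$.

**Definition 3.1.** The pair $(Y,\gamma)$ is a *presentation* of $(M,W)$, and $\gamma$ is its *monodromy*.

Any $\psi\in\mathcal H_{a_0}$ descends to $Y$. Its unit level set in $Y$ is a fibre of $\log\psi\colon M\to\mathbb R/(\log c)\mathbb Z$ and hence is compact. Thus $\psi_W$ makes $Y$ the Kähler cone, without apex, over a compact connected Sasaki manifold with Reeb field $2V$.

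Let $G$ be the group of biholomorphisms of $Y$ that preserve $W$, and let
$$R_\lambda=\{u\in\mathcal O(Y):Wu=\lambda u\}.$$
These spaces are finite-dimensional, the ring $R=\bigoplus_{\lambda\ge0}R_\lambda$ is finitely generated, and $Y$ is the complement of the apex in $\operatorname{Spec}R$, see [vC11, Section 3] and [CS19]. Choose a finite sum $E$ of spaces $R_\lambda$ with $\lambda>0$ that generates $R$. Then $Y$ is a closed submanifold of $E^*\setminus\{0\}$. The group $G$ consists of the graded linear automorphisms of $E^*$ that preserve $Y$, so it is a linear algebraic group. Its Lie algebra $\mathfrak g$ consists of the holomorphic vector fields commuting with $W$.

An element of $G$ is *semisimple* if it is diagonalizable on $E$. We call it *expanding* if all its eigenvalues on $E$ have modulus greater than $1$. The monodromy is expanding. Indeed, $\psi(\gamma^{-j}y)\to0$ as $j\to\infty$, hence $\psi_W(\gamma^{-j}y)\to0$. Since $|u|\le\mathrm{const}\cdot\psi_W^\lambda$ for $u\in R_\lambda$, we get $u\circ\gamma^{-j}\to0$ for every $u\in E$.

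**Example 3.2.** Conversely, let $Y$ be any such cone and let $\gamma\in G$ be expanding. Then $Y/\langle\gamma\rangle$ is a closed submanifold of a linear Hopf manifold. By [OV16], there is a positive strictly plurisubharmonic function $\psi$ on $E^*\setminus\{0\}$ with $\gamma^*\psi=c\psi$ for some $c>1$. Restrict it to $Y$ and average over the torus generated by $V$. Along each orbit of $W$, the result is strictly convex by (2.2) and tends to $0$ in negative time, so $W\psi>0$. Thus every expanding element occurs as a monodromy.

We need the following results from Sasaki geometry. Transitivity is due to van Coevering [vC15, Corollary 4], and for constant scalar curvature also to Jin and Zhang [JZ16]. The other assertions are the Sasakian theorems of Calabi and Matsushima–Lichnerowicz type [BGS08].

**Theorem 3.3** ([BGS08, JZ16, vC15]). *Suppose that the set $\mathcal E$ of extremal cone potentials on $Y$ is non-empty. Then the identity component $G_0$ acts transitively on $\mathcal E$, and the stabilizers are maximal compact subgroups of $G_0$. If the elements of $\mathcal E$ have constant $s$, then $G$ is reductive.*

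These sources work with the Reeb foliation, so we indicate the translation. The diffeomorphism constructed in the uniqueness theorem is a composition of flows of transversally holomorphic vector fields. For an extremal metric, each such field is the sum of a parallel field, which does not move the transverse metric, and a field with a holomorphy potential. The latter fields are exactly those induced by $\mathfrak g$. Finally, the transverse metric determines the cone potential up to a constant factor, which is absorbed by the flow of $W$.

### 3.2 The Kempf–Ness theorem

The next lemma describes all conical potentials with given monodromy.

**Lemma 3.4.** *Let $\gamma\in G$ be expanding and $c>1$. Let $\mathcal C$ be the set of conical potentials on $Y$ with $\gamma^*\psi=c\psi$.*

1. *If $\mathcal C\neq\emptyset$, then $\gamma$ is semisimple.*
2. *If $\gamma$ is semisimple, there is a compact abelian subgroup $C\subset G$ with $\gamma\in C\exp(J\operatorname{Lie}C)$ such that $\psi\mapsto\psi_W$ is a bijection from $\mathcal C$ onto the set of $C$-invariant cone potentials.*

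*Proof.* Let $\psi\in\mathcal C$ and $Z=\nabla\psi$. This field commutes with $W$ and is $\gamma$-invariant. Define $k\in G$ by
$$\gamma=k\exp\bigl((\log c)Z\bigr).\tag{3.1}$$
Then $k$ and the flow of $JZ$ commute and preserve $\psi$. They therefore preserve the compact set $\{\psi=1\}$, which spans $E^*$, and so they are unitary for some inner product on $E$. Hence $Z$ acts on $E$ as a Hermitian operator commuting with $k$, and $\gamma$ is diagonalizable. This proves the first part. It also shows that (3.1) is the decomposition of $\gamma$ into commuting diagonalizable factors with unimodular and with positive eigenvalues. So $k$ and $Z$ are determined by $\gamma$ and $c$.

Now let $\gamma$ be semisimple. The Zariski closure of $\langle\gamma\rangle$ in $G$ is the product of a finite abelian group and an algebraic torus. Hence $\gamma$ has a decomposition (3.1) in which $k$ and the flow of $JZ$ lie in the maximal compact subgroup of this closure. Let $C$ be the closed subgroup that they generate. By the previous paragraph, every $\psi\in\mathcal C$ is $C$-invariant and has gradient $Z$. So $\psi_W$ is $C$-invariant, and its unit level set determines $\psi$.

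It remains to prove surjectivity. Let $\rho$ be a $C$-invariant cone potential and put $p=Z\log\rho$. This function is $W$-invariant, so it is bounded and attains its minimum at some $y\in Y$. By (2.2), with gradients taken for $dd^c\rho$,
$$Z=\nabla(p\rho)=pW+\rho\nabla p .$$
Thus $Z_y=p(y)W_y$. Choose a joint eigenfunction $u\in E$ of $Z$ and $W$ with $u(y)\ne0$. Both eigenvalues are positive, the first because $\gamma$ is expanding. Their ratio is $p(y)$, so $p>0$.

Lemma 2.5 now provides a strictly plurisubharmonic function $\psi=\rho_Z$. It is invariant under $C$ and $V$, because these preserve $\rho$ and $Z$. By (3.1), $\gamma^*\psi=c\psi$. On $\{\rho=1\}$ we have $W\psi=1/p>0$, and $Z(W\psi)=W\psi$, so $W\psi>0$ everywhere. Hence $\psi\in\mathcal C$ and $\psi_W=\rho$. ∎

**Theorem 3.5.** *Let $W$ be a holomorphic vector field on a compact connected complex manifold $M$ of dimension $n\geq2$. Let $a$ be any admissible class and $(Y,\gamma)$ any presentation.*

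1. *The set $\mathcal L_a$ contains an extremal metric if and only if $\gamma$ is semisimple and $Y$ carries an extremal cone potential.*
2. *It contains a metric with constant $\operatorname{scal}^{\mathrm{Ch}}+n\,d^*\theta$ if and only if $\gamma$ is semisimple and $Y$ carries a cone potential of constant transverse scalar curvature.*
3. *Any two extremal metrics in $\mathcal L_a$ differ by an element of $\mathrm{Aut}_0(M,W)$.*

When $G$ is reductive, $\gamma$ is semisimple exactly when its conjugacy class is closed. So the second assertion combines a stability condition for the cone with polystability of $\gamma$ for the action of $G$ on itself by conjugation.

*Proof.* By Theorem 2.4, all extremal metrics have conical potentials. By Proposition 2.8, we may therefore assume that $a$ is the class $a_0$ of the presentation.

If $\psi\in\mathcal H_{a_0}$ is extremal, then $\gamma$ is semisimple by Lemma 3.4, and $\psi_W$ is extremal by Proposition 2.6.

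Conversely, let $\gamma$ be semisimple and $\mathcal E\ne\emptyset$. The same two results identify the extremal elements of $\mathcal H_{a_0}$ with the fixed points of $C$ in $\mathcal E$, and this identification preserves the constancy of $s$. We must find a fixed point.

Let $K\subset G$ be the stabilizer of some $\rho\in\mathcal E$. It is compact, because it preserves $\{\rho=1\}$. By Theorem 3.3, $G=G_0K$ and $K\cap G_0$ is maximal compact in $G_0$. If $K'\supset K$ is a compact subgroup, then $K'=(K'\cap G_0)K=K$. So $K$ is maximal compact in $G$. As $G$ has finitely many components, $C$ is conjugate to a subgroup of $K$. After translating $\rho$, we have $C\subset K$. This proves the first two assertions.

For uniqueness, keep this $\rho$, so that $\mathcal E=G/K$. Let $\mathfrak k$ be the Lie algebra of $K$ and $\mathfrak u$ that of the unipotent radical of $G$. The Levi decomposition $G=\exp(\mathfrak u)\rtimes K^{\mathbb C}$ and the polar decomposition of $K^{\mathbb C}$ give a $K$-equivariant bijection
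$$\mathfrak u\times J\mathfrak k\to G/K,\qquad(X_1,X_2)\mapsto\exp(X_1)\exp(X_2)K .$$
A fixed point of $C$ therefore corresponds to $C$-invariant holomorphic vector fields $X_1,X_2$. They commute with $\operatorname{Lie}C$, hence with $J\operatorname{Lie}C$, and so they are $\gamma$-invariant. Thus they descend to $M$, and $\exp(X_1)\exp(X_2)$ induces an element of $\mathrm{Aut}_0(M,W)$. The bijection $\psi\mapsto\psi_W$ commutes with this automorphism. So every extremal metric is a translate of the one determined by $\rho$. ∎

### 3.3 Non-semisimple monodromy

A non-diagonalizable matrix is not similar to a normal matrix, but it is similar to matrices arbitrarily close to one. The obstruction coming from the monodromy behaves in the same way. The proof uses the stability of potentials under deformation, an idea of Ornea and Verbitsky [OV10].

**Proposition 3.6.** *Let $(Y,\gamma)$ be a presentation with class $a_0$. Suppose that $Y$ carries a cone potential with $s$ equal to a constant $s_0$, and that $\gamma$ is not semisimple. Then $\mathcal L_{a_0}$ contains no extremal metric, but*
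$$\inf_{g\in\mathcal L_{a_0}}\ \sup_M|s(g)-s_0|=0 .$$

*Proof.* The first statement is part of Theorem 3.5. Write the Jordan decomposition as $\gamma=\gamma_0\exp X$, where $\gamma_0$ is semisimple and expanding, and $X\in\mathfrak g$ is nilpotent and $\gamma_0$-invariant. Since $G$ is reductive, so is the centralizer of $\gamma_0$. By the Jacobson–Morozov theorem, $X$ is conjugate to $\varepsilon X$ under this centralizer for every $\varepsilon>0$. Thus $\gamma$ is conjugate in $G$ to $\gamma_\varepsilon=\gamma_0\exp(\varepsilon X)$.

As in the proof of Theorem 3.5, there is a potential $\psi$ with $\gamma_0^*\psi=c\psi$ and $s(\psi)=s_0$. Put $\tau=\log\psi/\log c$ and
$$\Psi_\varepsilon(y)=\exp\bigl(\varepsilon\tau(y)X\bigr)y .$$
Then $\Psi_\varepsilon\circ\gamma_0=\gamma_\varepsilon\circ\Psi_\varepsilon$, and $\Psi_\varepsilon$ commutes with the flow of $V$. At each point, its differential is $A_\varepsilon=\mathrm{Id}+\varepsilon\,d\tau\otimes X$ followed by a complex linear isomorphism.

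The tensor $A_\varepsilon$ descends to the compact manifold $Y/\langle\gamma_0\rangle$, so it is invertible for small $\varepsilon$. Then $\Psi_\varepsilon$ induces a covering map between the compact quotients and is itself a covering map. Being homotopic to the identity, it is a diffeomorphism.

The complex structures $\Psi_\varepsilon^*J=A_\varepsilon^{-1}JA_\varepsilon$ converge smoothly to $J$ on $Y/\langle\gamma_0\rangle$. Hence, for small $\varepsilon$, the function $\psi_\varepsilon=\psi\circ\Psi_\varepsilon^{-1}$ is a potential with $\gamma_\varepsilon^*\psi_\varepsilon=c\psi_\varepsilon$. Since $s$ is a local expression in $J$, $V$, and the potential, $s(\psi_\varepsilon)\to s_0$ uniformly. Conjugating $\gamma_\varepsilon$ back to $\gamma$ gives the required metrics. ∎

## 4 Applications

### 4.1 K-stability

Three existence theorems are available on the cone. Boucksom and Jonsson [BJ25] proved that a polarized manifold $(Q,L)$ has a constant scalar curvature Kähler metric in $c_1(L)$ if and only if it is $\widehat K$-polystable; see [DZ25] for another algebraic criterion. Collins and Székelyhidi [CS19] proved that an isolated Fano cone singularity with normalized Reeb field has a Ricci-flat Kähler cone metric if and only if it is K-stable in their sense. For that normalization, Ricci-flatness is equivalent to constant transverse scalar curvature. He [He18] proved that a compact Sasaki manifold has a constant scalar curvature metric with the same Reeb field and transverse holomorphic structure if and only if the K-energy is reduced proper, that is, proper modulo automorphisms.

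Multiplying $W$ by a positive constant only rescales the metrics in $\mathcal L_a$. So Theorem 3.5 gives the following answer to the question in [Ang26].

**Corollary 4.1.** *Let $a$ be admissible and let $(Y,\gamma)$ be a presentation. Then $\mathcal L_a$ contains a metric with constant $s$ if and only if $\gamma$ is semisimple and the K-energy of the Sasaki link of $Y$ is reduced proper. The last condition can be replaced by an algebraic one in the following cases.*

1. *If $Y$ is the complement of the zero section in $L^{-1}\to Q$ and $W$ generates the dilations of the fibres, by $\widehat K$-polystability of $(Q,L)$.*
2. *If $\operatorname{Spec}R$ is a Fano cone singularity, by its K-stability for the normalized multiple of $V$.*

**Remark 4.2.** Jubert and Pan [JP26, Section 4.2.3] characterize extremal Sasaki structures on cones over polarized manifolds by relative uniform weighted K-stability. The first part of Theorem 3.5 turns their result into a criterion for extremal LCK metrics in the same way.

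### 4.2 Hopf manifolds

Let $A\in\mathrm{GL}(n,\mathbb C)$ have eigenvalues $\lambda_1,\dots,\lambda_n$ of modulus greater than $1$, and let $M_A=(\mathbb C^n\setminus\{0\})/\langle A\rangle$. Take $W$ to be half the radial vector field, so that $W|z|^2=|z|^2$. By Example 3.2, admissible classes exist for every $A$. The cone potential $|z|^2$ has $s=n(n-1)$.

**Corollary 4.3.** *The manifold $M_A$ carries an extremal metric with Lee field $-W$ if and only if $A$ is diagonalizable. Suppose that $A$ is diagonal, fix the Lee class by $\chi(A)=c>1$, and put $q_j=\log|\lambda_j|/\log c$. Up to automorphisms, the only extremal metric is*
$$\omega=2\Bigl(\sum_jq_j|z_j|^2\psi^{-2q_j}\Bigr)\frac{dd^c\psi}{\psi},\qquad\text{where}\quad\sum_j|z_j|^2\psi^{-2q_j}=1 .$$
*It has $s=n(n-1)$, and it is Vaisman if and only if all $|\lambda_j|$ are equal.*

*Proof.* Existence and uniqueness follow from Theorem 3.5. In (3.1), the flow of $Z$ is $z_j\mapsto e^{q_jt}z_j$, and $|z|^2$ is $C$-invariant. The conical potential with the unit sphere as level set is the function $\psi$ above. Differentiating its defining equation along $W$ gives $\psi/W\psi=2\sum_jq_j|z_j|^2\psi^{-2q_j}$, and (2.7) gives $\omega$. The value of $s$ follows from Proposition 2.6.

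Vaisman metrics are Gauduchon, so two conformal Vaisman metrics are proportional. Hence $\omega$ is Vaisman exactly when $\sum_jq_j|z_j|^2$ is constant on the unit sphere. ∎

For $n=2$, the form $dd^c\psi/\psi$ is the Vaisman metric of Gauduchon and Ornea [GO98]. The corollary shows that "conformal to a Vaisman metric" cannot be strengthened to "Vaisman" in Theorem 2.4, even for constant $s$. For non-diagonalizable $A$, Proposition 3.6 gives metrics with $s$ arbitrarily close to $n(n-1)$, although no extremal metric exists.
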